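\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, url, enumerate}
\usepackage[margin = 1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}

\title{\vspace{-0.7cm}Dominating graphs beyond reflection and relocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is dominating if its normalised homomorphism density is always at least that of each of its subgraphs. Conlon and Lee constructed such graphs from reflection groups, using two operations called reflection and relocation, and asked whether all dominating graphs arise in this way. We show that domination can survive an arbitrary small perturbation of the part sizes of a blow-up. As a result, every graph can be encoded in a dominating graph of polynomial size, and some dominating graphs have a connected proper subgraph which can be neither changed by a reflection nor moved to another copy. We also answer the questions of Conlon and Lee on edge transitivity, layers and degrees and disprove their conjecture on balls in reflection graphs.
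\end{abstract}

\section{Introduction}

Let $W$ be a \emph{graphon}, that is, a symmetric measurable function $W:[0,1]^2\to[0,1]$, and write
\[t_H(W)=\int\prod_{ij\in E(H)}W(x_i,x_j)\,dx\]
for the \emph{homomorphism density} of a graph $H$ in $W$. Following Conlon and Lee~\cite{CL24}, we say that $H$ \emph{dominates} $H'$ if $t_H(W)^{1/e(H)}\geq t_{H'}(W)^{1/e(H')}$ for every $W$ and that $H$ is \emph{dominating} if it dominates each of its subgraphs with at least one edge. This paper asks how much symmetry a dominating graph must have.

The best-known problem about domination is Sidorenko's conjecture~\cite{S93} that every bipartite graph dominates $K_2$, to which a counterexample was recently announced~\cite{OAI}. Domination between other pairs of graphs is studied in~\cite{BCNS, BRRW, KR11}. The first dominating graphs to be found were the paths of even length, by Godsil (see~\cite{ES82}), and the weakly norming graphs, by Hatami~\cite{H10}. The latter include the complete bipartite graphs~\cite{H10} and, more generally, all reflection graphs~\cite{CL17}.

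The main theorem of~\cite{CL24} goes further. It derives domination by alternating \emph{reflections}, which are applications of the Cauchy--Schwarz inequality across an involution of $H$, with \emph{relocations}, which move a subgraph to a better position inside $H$. It shows, for instance, that the $1$-subdivision of $K_{t,t}$ is dominating. Chen~\cite{C26} has since found cyclic chains of complete bipartite graphs which are dominating even for signed kernels. All of these examples are highly symmetric. Conlon and Lee asked whether every dominating graph arises through their mechanism and is associated in a nontrivial way with a reflection group.

Our main result gives dominating graphs with many free parameters. A \emph{weighting} $m$ of a finite set $V$ assigns a nonnegative integer $m_{uv}$ to each pair of distinct elements. Put $m(v)=\sum_u m_{uv}$. Given $N\geq1$ and $\Delta\geq\max_v m(v)$, let $H_{N,\Delta}(m)$ be the bipartite graph with the following \emph{classes} of vertices:
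\begin{itemize}
\item for each $v\in V$, a class $A_v$ of size $N$;
\item for each pair $uv$, a class $B_{uv}$ of size $m_{uv}$, completely joined to $A_u\cup A_v$;
\item for each $v\in V$, a class $B_v$ of size $\Delta-m(v)$, completely joined to $A_v$.
\end{itemize}
The $1$-subdivision of $K_{t,t}$ has this form with $N=1$, as do Chen's graphs with $N=2$.

\begin{theorem}\label{thm:main}
Let $n\geq4$ and $\ell\geq1$ be integers and put $k=8n^3\ell$, $N=3nk$, $\Delta=4nN$ and $\varepsilon=1/(50n^5)$. Let $V$ be the disjoint union of a set $U$ of size $n$ and $Z=\{z,z'\}$. Suppose that $m$ is any weighting of $V$ with
\[m_{zz'}=0,\qquad m_{uz}=m_{uz'}=k,\qquad \ell\leq m_{uv}\leq(1+\varepsilon)\ell\]
for all distinct $u,v\in U$. Then $H_{N,\Delta}(m)$ is dominating.
\end{theorem}

The weights inside $U$ can record an arbitrary graph. Recall that two vertices are \emph{twins} if they have the same neighbourhood.

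\begin{corollary}\label{cor:main}
\begin{enumerate}[(i)]
\item For every graph $R$ on $n\geq4$ vertices, there is a connected dominating graph $H_R$ on $O(n^{11})$ vertices which determines $R$ up to isomorphism and whose automorphisms induce the group $\mathrm{Aut}(R)\times\mathbb{Z}_2$ on its twin classes.
\item There is a dominating graph $H$ with a connected spanning subgraph $F\neq H$ such that $F$ is the only subgraph of $H$ isomorphic to $F$.
\end{enumerate}
\end{corollary}

In (ii), every reflection fixes $F$ and there is no other copy to which $F$ can be moved. This answers the first question above in the negative if a relocation is taken to be a move to an isomorphic copy. Some such reading is needed, since the formal definition in~\cite{CL24} allows a move to any subgraph that dominates the current one, and this includes $H$ itself once $H$ is known to be dominating.

We also strengthen the constructions of~\cite{CL24}. The \emph{$K_{2,t}$-replacement} of a graph is formed by replacing each edge with $t$ internally disjoint paths of length two.

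\begin{theorem}\label{thm:constr}
\begin{enumerate}[(i)]
\item The $K_{2,t}$-replacement of any regular dominating graph is dominating.
\item The $1$-subdivision of any Cartesian product of even cycles is dominating. In particular, a connected bi-regular dominating graph can have arbitrarily many edge orbits.
\item A connected dominating graph can have arbitrarily many distinct degrees on its larger side.
\end{enumerate}
\end{theorem}

Part (i) was proved for reflection graphs in~\cite[Theorem~4.2]{CL24}. Parts (ii) and (iii) answer three more questions from~\cite[Section~6]{CL24}: whether bi-regular dominating graphs are edge transitive, whether any example other than a tree needs three or more layers and whether the larger side can have more than two distinct degrees.

Finally, for a vertex-transitive graph $H$, let $H(j)$ be the subgraph induced by a ball of radius $j$. Conjecture~6.1 of~\cite{CL24} states that if $H$ is a vertex-transitive reflection graph, then $H(j)$ dominates $H(i)$ whenever $1\leq i\leq j\leq\mathrm{diam}(H)$. This is false.

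\begin{theorem}\label{thm:balls}
There is a connected vertex-transitive reflection graph $H$ of diameter greater than $4$ such that $H(4)$ does not dominate $H(3)$.
\end{theorem}

Section~\ref{sec:nec} gives a necessary condition for domination and deduces Theorem~\ref{thm:balls}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:pert} and Theorem~\ref{thm:constr} in Section~\ref{sec:constr}. Section~\ref{sec:apps} contains the proof of Corollary~\ref{cor:main} and its consequences for counting and recognising dominating graphs. We end with what remains open. Since domination inequalities are homogeneous, we freely allow $W$ to be any bounded nonnegative symmetric kernel on a standard probability space.

\section{A necessary condition for domination}\label{sec:nec}

Our condition compares codegrees. Write $\lambda(a,a')$ for the number of common neighbours of $a$ and $a'$.

\begin{proposition}\label{prop:codeg}
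For $i=1,2$, let $H_i$ be a connected graph with bipartition $A_i\cup B_i$ such that $|A_i|<|B_i|$ and every vertex of $A_i$ has degree $\Delta$. If $H_1$ dominates $H_2$, then, for every $\eta\geq1$,
\[\frac{1}{|A_1|}\sum_{\{a,a'\}\subseteq A_1}\big(\eta^{\lambda(a,a')}-1\big)\geq\frac{1}{|A_2|}\sum_{\{a,a'\}\subseteq A_2}\big(\eta^{\lambda(a,a')}-1\big),\]
where the sums are over pairs of distinct vertices.
\end{proposition}

\begin{proof}
Give $[q]$ the uniform measure and $\{0,\eta\}^q$ the product measure in which each coordinate has mean $1$. Take the disjoint union of these two spaces, with masses $\alpha$ and $1-\alpha$. Let $W(j,\psi)=W(\psi,j)=\psi_j$ for $j\in[q]$ and $\psi\in\{0,\eta\}^q$, with $W=0$ elsewhere. Since $H_i$ is connected and $|A_i|<|B_i|$, we have $t_{H_i}(W)=\alpha^{|A_i|}(\theta_i+o(1))$ as $\alpha\to0$, where
\[\theta_i=\EE\prod_{b\in B_i}\eta^{|N(b)|-|c(N(b))|}\]
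for a uniformly random map $c:A_i\to[q]$. As $e(H_i)=\Delta|A_i|$, domination gives $\theta_1^{1/|A_1|}\geq\theta_2^{1/|A_2|}$. A given pair is the only pair identified by $c$ with probability $q^{-1}+O(q^{-2})$, while more than one pair is identified with probability $O(q^{-2})$. Hence, $\theta_i=1+q^{-1}\sum_{\{a,a'\}}(\eta^{\lambda(a,a')}-1)+O(q^{-2})$ and the result follows on letting $q\to\infty$.
\end{proof}

Let $\W$ be a finite reflection group and let $\W_0$ and $\W_1$ be subgroups generated by subsets of a fixed set of simple reflections. The corresponding \emph{reflection graph}~\cite{CL17} is the bipartite graph which joins the coset $w\W_0$ to the coset $w\W_1$ for each $w\in\W$.

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Let $n$ be large. Let $\A$ consist of the triples $(P,X,z)$, where $P,X\subseteq[n]$ are disjoint, $|P|=2$, $|X|=4$ and $z\in X$. Let $\B$ consist of the pairs $(S,T)$ of disjoint subsets of $[n]$ with $|S|=2$ and $|T|=3$. Form a graph $G$ by joining $(P,X,z)$ to the six vertices $(\{p,q\},X-q)$ with $p\in P$ and $q\in X-z$. The group $S_n$ is transitive on the edges of $G$. The stabilisers of the adjacent vertices $(\{5,6\},\{1,2,3,4\},1)$ and $(\{4,5\},\{1,2,3\})$ are generated by adjacent transpositions and together contain all of these. Thus, $G$ is a connected reflection graph.

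Let $H$ be the graph between $\A\times\B$ and $\B\times\A$ in which two vertices are adjacent if they are adjacent in $G$ in both coordinates. This is a connected reflection graph for $S_n\times S_n$. It is vertex transitive, of degree $\Delta$, say, since swapping the coordinates exchanges its sides.

Call the four vertices of $\A$ with given $P$ and $X$ a \emph{cell} and call two distinct vertices in a cell \emph{siblings}. Two vertices $(P,X,z)$ and $(P',X',z')$ have $|P\cap P'|\,|X\setminus\{z,z'\}|$ common neighbours if $X=X'$ and at most one otherwise. So siblings share two thirds of their neighbours, while other pairs in $\A$ share at most half. The neighbours of $(S,T)$ are the triples $(\{p,f\},T+q,z)$ with $S=\{p,q\}$, $f\notin S\cup T$ and $z\in T$. If such a triple is also adjacent to $(S',T')\neq(S,T)$, then $\{q\}=T'\setminus T$ when $T\neq T'$ and $\{q\}=S\cap S'$ when $T=T'$. So two vertices of $\B$ share at most half of their neighbours. It follows that the largest codegree in $\A\times\B$ is $2\Delta/3$, attained exactly when the first coordinates are siblings and the second coordinates are equal.

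Fix $a_0=(P_0,X_0,z_0)\in\A$ and $b_0=(S_0,T_0)\in\B$. Centre $H(3)$ at $(a_0,b_0)$ and $H(4)$ at $(b_0,a_0)$. Neither ball is all of $H$, since a walk of length four in $G$ introduces at most two new elements of $[n]$. In each ball, the vertices lying in $\A\times\B$ keep all of their neighbours and so form the strictly smaller side. These sides are of the form $\A'\times\B'$ and $\A''\times\B''$, where $\A'$ consists of the vertices of $\A$ within distance $2$ of $a_0$ and $\A''$ of those within distance $3$ of $b_0$. By Proposition~\ref{prop:codeg} with $\eta\to\infty$, it suffices to show that $\A'$ has more sibling pairs per vertex than $\A''$.

Both sets are neighbourhoods of subsets of $\B$. If $p\in P$ and $q\in X$, then $(\{p,q\},X-q)$ is adjacent to the three vertices of the cell $(P,X)$ with $z\neq q$. Hence, a cell that meets the neighbourhood of a subset of $\B$ contributes three vertices and three sibling pairs if only one $q$ occurs in this way. Otherwise, the cell is \emph{full} and contributes four vertices and six sibling pairs.

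Apart from $O(1)$ exceptions, the cells meeting $\A'$ are $(\{p,f\},X_0)$ and $(\{q,f\},X_0-q+p)$, where $p\in P_0$, $q\in X_0-z_0$ and $f\notin P_0\cup X_0$. The $2n+O(1)$ cells of the first type are full. The $6n+O(1)$ cells of the second type are not, since the element deleted from their $4$-set must be $p$. The number of sibling pairs per vertex in $\A'$ therefore tends to $(12+18)/(8+18)=15/13$.

The vertices of $\B$ within distance $2$ of $b_0$ are the pairs $(\{f,q\},Y-q)$, where $Y$ is one of the two sets $T_0+s$ with $s\in S_0$, $q\in Y$ and $f\notin Y$. Apart from $O(n)$ exceptions, the cells meeting $\A''$ are thus $(\{f,g\},Y)$ and $(\{q,g\},Y-q+f)$, where $f$ and $g$ are distinct elements outside $S_0\cup T_0$. The $n^2+O(n)$ cells of the first type are full. The $8n^2+O(n)$ cells of the second type are not, since the deleted element must be $f$. The ratio for $\A''$ therefore tends to $(6+24)/(4+24)=15/14$, which is smaller than $15/13$.
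\end{proof}

\section{Perturbation}\label{sec:pert}

To show that a graph $H$ is dominating, we may assume, by continuity, that $W$ is bounded away from zero and, by scaling, that $t_H(W)=1$. The task is then to prove that $t_F(W)\leq1$ for every subgraph $F$.

In the setting of Theorem~\ref{thm:main}, we first use reflections to bound the subgraphs of the symmetric graph in which all weights inside $U$ equal $\ell$. A subgraph $F$ with $t_F(W)>1$ must then owe its excess to the additional weight inside $U$. This weight is only profitable if the classes $A_u$ with $u\in U$ are correlated in a random copy of $F$. However, some class has less than full degree in $F$, and an entropy argument will show that this makes the correlations too weak.

\subsection{Cloning}

For now, $N$, $\Delta$ and $V$ are arbitrary. For $x=(s_1,\dots,s_N)\in\Omega:=[0,1]^N$ and $y\in[0,1]$, put $W(x,y)=\prod_iW(s_i,y)$ and define
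\[d(x)=\int W(x,y)\,dy,\qquad \rho(x,x')=\int\frac{W(x,y)}{d(x)}\cdot\frac{W(x',y)}{d(x')}\,dy.\]
The kernel $\rho-1$ is positive semidefinite, being the Gram kernel of the functions $W(x,\cdot)/d(x)-1$. By the Schur product theorem, so are the pointwise powers $\rho^j$ and the differences $\rho^{j+1}-\rho^j$ for all integers $j\geq0$. For real weights $m$ and $\delta\in\mathbb{R}^V$, let
\[\tau(m,\delta)=\int_{\Omega^V}\prod_{uv}\rho(x_u,x_v)^{m_{uv}}\prod_{v}d(x_v)^{\delta_v}\,dx.\]
By H\"older's inequality, $\log\tau$ is convex. For a weighting $m$ and integers $\delta_v\geq m(v)$, $\tau(m,\delta)$ is the density of the graph defined like $H_{N,\Delta}(m)$, but with $|B_v|=\delta_v-m(v)$. For $I\subseteq V$, we write $\tau(m,I)$ for the case where $\delta_v=\Delta$ for $v\in I$ and $\delta_v=m(v)$ for $v\notin I$. In particular, $\tau(m,V)$ is the density of $H_{N,\Delta}(m)$.

To \emph{clone $u$ onto $v$} in $(m,I)$ is to replace $m_{vw}$ by $m_{uw}$ for all $w\neq u,v$ and to put $v$ in $I$ if and only if $u\in I$. The weight $m_{uv}$ is unchanged. The next two lemmas are instances of the reflection argument of~\cite{CL17}.

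\begin{lemma}\label{lem:clone}
Let $(m_1,I_1)$ and $(m_2,I_2)$ be obtained from $(m,I)$ by cloning $u$ onto $v$ and $v$ onto $u$, respectively. Then $\tau(m,I)^2\leq\tau(m_1,I_1)\,\tau(m_2,I_2)$. Moreover, if $u\in I$, then increasing the weight of $uv$ in $m_1$ by a positive integer does not decrease $\tau(m_1,I_1)$.
\end{lemma}

\begin{proof}
Let $g_w=1$ for $w\in I$ and $g_w=d$ for $w\notin I$. The integrand of $\tau(m,I)$ is
\begin{equation}\label{eq:types}
\prod_{ab}\big(\rho(x_a,x_b)g_a(x_a)g_b(x_b)\big)^{m_{ab}}\prod_{w\in I}d(x_w)^\Delta.
\end{equation}
Fix all variables but $x_u$ and $x_v$. The factors involving these two integrate to $\langle f_u,\rho^{m_{uv}}f_v\rangle$, where $f_u$ and $f_v$ collect the factors involving only $x_u$ and only $x_v$. For the two clones, this becomes $\langle f_u,\rho^{m_{uv}}f_u\rangle$ and $\langle f_v,\rho^{m_{uv}}f_v\rangle$, with the other factors unchanged. The first claim follows by applying the Cauchy--Schwarz inequality to this form and then to the remaining integral. If $u\in I$, then $f_u$ does not depend on $m_{uv}$, which gives the second claim.
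\end{proof}

Thus, if $(m,I)$ maximises $\tau$ in a family closed under both clonings, then so do both of its clones.

\begin{lemma}\label{lem:classes}
Among the spanning subgraphs $F$ of $H_{N,\Delta}(m)$, the maximum of $t_F(W)$ is attained by one in which any two classes are joined completely or not at all. For such an $F$, we have $t_F(W)=\tau(m',\delta)$, where $m'_{uv}\in\{0,m_{uv}\}$ and $\delta_v\in[m'(v),\Delta]$ is the degree in $F$ of the vertices of $A_v$.
\end{lemma}

\begin{proof}
Let $F$ be a maximiser and let $s$ and $s'$ lie in the same class. By the Cauchy--Schwarz inequality, giving $s'$ the neighbourhood of $s$ produces another maximiser. In this way, we may make all neighbourhoods equal within each $A_v$ and then within each of the other classes. The second step does not undo the first.
\end{proof}

\subsection{The symmetric weighting}

For the rest of Section~\ref{sec:pert}, we adopt the hypotheses of Theorem~\ref{thm:main}, write $H=H_{N,\Delta}(m)$ and assume that $t_H(W)=1$. Note that the total weight of $m$ is at most $2nk+n^2\ell\leq N$. Let $m^s$ be obtained from $m$ by giving every pair inside $U$ the weight $s$.

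\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item $\tau(m^0,V)\leq\tau(m^\ell,V)\leq1$.
\item Every subgraph of $K_{N,\Delta}$ has density at most $1$.
\item $\iint\rho(x,x')^jd(x)^\delta d(x')^\delta\,dx\,dx'\leq1$ for all integers $0\leq j\leq k$ and $\delta\in\{k,\Delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=\{u_1,\dots,u_n\}$. Among the weightings which take values in $\{0,\ell\}$ inside $U$ and agree with $m$ elsewhere, choose one maximising $\tau(\cdot,V)$. For $i=2,\dots,n$ in turn, clone $u_1$ onto $u_i$ and raise the weight of $u_1u_i$ to $\ell$. After step $i$, all pairs in $\{u_1,\dots,u_i\}$ have weight $\ell$. By Lemma~\ref{lem:clone}, $m^\ell$ is a maximiser, so $\tau(m^0,V)\leq\tau(m^\ell,V)$. By convexity, $\tau(m^s,V)$ is therefore nondecreasing for $s\geq\ell$. Averaging $m$ over all permutations of $U$, as in~\cite{CL21}, gives some $m^s$ with $s\geq\ell$. By convexity again, $\tau(m^s,V)\leq\tau(m,V)=1$. This proves (i).

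Let $\sigma=\int d^\Delta=t_{K_{N,\Delta}}(W)$, let $\nu$ be the probability measure with density $d^\Delta/\sigma$ and let $\kappa=\iint\rho^k\,d\nu\,d\nu\geq1$. Two applications of Jensen's inequality give
\[1\geq\tau(m^0,V)\geq\sigma^{n+2}\kappa^{2n}\geq(\sigma^2\kappa)^{(n+2)/2}.\]
Hence, $\sigma\leq1$, which implies (ii) because $K_{N,\Delta}$ is dominating~\cite{H10}. The integral in (iii) is nondecreasing in $j$, so we may take $j=k$. It then equals $\sigma^2\kappa\leq1$ if $\delta=\Delta$. If $\delta=k$, it is the density of $K_{k,2N}\subseteq K_{N,\Delta}$.
\end{proof}

The last step placed the classes $A_v$ on the large side of $K_{N,\Delta}$. The same idea shows that a class $A_a$ of small degree can be replicated many times. For a tuple $y=(y_1,\dots,y_j)$ of points of $[0,1]$, let $r(y)=\int_0^1\prod_iW(s,y_i)\,ds$.

\begin{lemma}\label{lem:small}
Let $T\subseteq V$ and let $h\geq0$ and $1\leq q\leq\Delta/2$ be integers with $k|T|+h\leq N$. Given $x_T=(x_v)_{v\in T}$, let $y$ be a tuple of independent random points, $k$ with density $W(x_v,\cdot)/d(x_v)$ for each $v\in T$ and $h$ uniform. If $\delta_v\in\{k,\Delta\}$ for each $v\in T$, then
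\[\int\EE\big[r(y)^q\mid x_T\big]\prod_{v\in T}d(x_v)^{\delta_v}\,dx_T\leq1.\]
\end{lemma}

\begin{proof}
The integral equals $\int r(y)^q\prod_vp_v(y^v)\,dy$, where $y^v$ is the $k$-tuple belonging to $v$ and $p_v(y^v)=\int d(x)^{\delta_v-k}\prod_iW(x,y^v_i)\,dx$. By the Cauchy--Schwarz inequality, its square is at most $\int r^{2q}\cdot\prod_v\int p_v^2$. The first factor is the density of $K_{k|T|+h,2q}\subseteq K_{N,\Delta}$. Each of the others is the integral in Lemma~\ref{lem:basic}(iii) with $j=k$.
\end{proof}

When $h=0$, we write
\begin{equation}\label{eq:phi}
\phi_T(x_T):=\EE\big[r(y)^N\mid x_T\big]=\int_\Omega\prod_{v\in T}\big(\rho(x,x_v)d(x)\big)^k\,dx.
\end{equation}
Since $\Delta/2=2nN$, Jensen's inequality and Lemma~\ref{lem:small} show that
\begin{equation}\label{eq:phibound}
\int\phi_T^{\,j}\prod_{v\in T}d(x_v)^{\delta_v}\,dx_T\leq1\qquad\text{for }|T|\leq n,\ j\in[2n]\text{ and }\delta_v\in\{k,\Delta\}.
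\end{equation}

\begin{lemma}\label{lem:sym}
If $m'_{uv}\in\{0,m^\ell_{uv}\}$ for all pairs $uv$ in $V$, then $\tau(m',I)\leq1$ for every $I\subseteq V$.
\end{lemma}

\begin{proof}
Choose $(m',I)$ maximising $\tau$ in this family. Clone $z$ onto $z'$. Then clone $u_2$ onto $u_3,\dots,u_n$, after which all pairs $u_1u_i$ have the same weight. Finally, clone $u_1$ onto $u_2,\dots,u_n$. We obtain a maximiser in which all pairs inside $U$ have the same weight $\ell'\in\{0,\ell\}$, all pairs between $U$ and $Z$ have the same weight $k'\in\{0,k\}$ and $I\in\{\emptyset,Z,U,V\}$.

Finner's inequality~\cite{F92} gives $\int\prod_{uv\subseteq U}f(x_u,x_v)\,d\mu^n\leq(\iint f^{n-1}d\mu^2)^{n/2}$ for any finite measure $\mu$ and symmetric $f\geq0$. As $2\ell(n-1)\leq k$, Lemma~\ref{lem:basic}(iii) therefore implies that
\[L_j:=\int\prod_{uv\subseteq U}\rho(x_u,x_v)^j\prod_{u\in U}d(x_u)^\Delta\,dx_U\leq1\qquad\text{for }j=0,1,\dots,2\ell.\]
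We now check each case.
\begin{itemize}
\item Suppose that $I=\emptyset$, or that $I=Z$ and $k'=0$. The total weight is at most $N$ and $(n+2)N\leq\Delta$, so each component of the corresponding graph is a subgraph of $K_{N,\Delta}$. Lemma~\ref{lem:basic}(ii) applies.
\item If $U\subseteq I$ and $k'=0$, then $\tau(m',I)$ is $L_{\ell'}$ or $\sigma^2L_{\ell'}$, where $\sigma=t_{K_{N,\Delta}}(W)\leq 1$.
\item If $I=V$ and $k'=k$, then Lemma~\ref{lem:basic}(i) applies.
\item If $I=U$ and $k'=k$, then $x_z$ and $x_{z'}$ each integrate to $\phi_U$. By the Cauchy--Schwarz inequality and~\eqref{eq:phibound}, $\tau(m',I)^2\leq L_{2\ell'}\int\phi_U^4\prod_ud(x_u)^\Delta\leq1$.
\item If $I=Z$ and $k'=k$, then
\[\tau(m',I)=\int\EE\Big[\prod_{u\in U}r(y_{(u)})^N\;\Big|\;x_Z\Big]d(x_z)^\Delta d(x_{z'})^\Delta\,dx_Z,\]
where $y_{(u)}$ lists the images of the neighbours of $A_u$. Each $y_{(u)}$ is distributed as in Lemma~\ref{lem:small} with $T=Z$ and $h=(n-1)\ell'$. Since $\prod_ur(y_{(u)})^N\leq\frac1n\sum_ur(y_{(u)})^{nN}$, that lemma gives the required bound.\qedhere
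\end{itemize}
\end{proof}

\subsection{The entropy argument}

Consider random variables $(x_v)$ with values in $\Omega$, indexed by a subset of $V$, whose joint density is bounded above and away from zero. Let $p_T$ be the density of $x_T$ and put $D(T)=\EE\log p_T(x_T)$, with $D(\emptyset)=0$. We need two standard facts. First, $D$ is supermodular:
\[D(S\cup T)+D(S\cap T)\geq D(S)+D(T),\]
with equality if $x_S$ and $x_T$ are conditionally independent given $x_{S\cap T}$. Second, for any $f$ bounded above and away from zero, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\EE\log f(x_T)-D(T)\leq\log\int f,
\end{equation}
with equality if $p_T$ is proportional to $f$.

Write $c^+=\max(c,0)$ and $c^-=\max(-c,0)$ and define
\[\gamma_v=\EE\log d(x_v),\qquad\xi_{uv}=\big(\EE\log\rho(x_u,x_v)-\gamma_u^--\gamma_v^-\big)^+,\qquad C(T)=D(T)-\Delta\sum_{v\in T}\gamma_v^+.\]
One may think of $\xi_{uv}$ as the gain from one unit of weight on $uv$ and of $C(T)$ as the cost of the distribution of $x_T$. For disjoint $S$ and $T$, the profit from attaching $S$ to $T$ with weight $k$ is
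\[P(S\mid T)=k\sum_{u\in S,\,v\in T}\xi_{uv}-C(S\cup T)+C(T).\]
Since $C$ is supermodular, $P(\cdot\mid T)$ is subadditive on disjoint sets. Moreover,
\begin{equation}\label{eq:swap}
P(S\mid T)-C(T)=P(T\mid S)-C(S).
\end{equation}
The next lemma translates our earlier bounds into this language. Part (ii) uses conditionally independent copies, in the manner of~\cite{KR11, Sz14}.

\begin{lemma}\label{lem:entropy}
The following hold for every such family of random variables.
\begin{enumerate}[(i)]
\item $\sum_{uv\subseteq T}m^\ell_{uv}\xi_{uv}\leq C(T)$ for every $T$. In particular, $C$ is nonnegative and nondecreasing.
\item If $S$ and $T$ are disjoint and $K_{j|S|,|T|}$ embeds in $K_{2,n}$, then $P(S\mid T)\leq C(T)/j$. In particular, $k\xi_{uv}\leq C(\{u,v\})$ for all $u\neq v$.
\item If $a\notin T$ and $|T|\leq n$, then $P(\{a\}\mid T)\leq C(T)/(2n)+\Delta\gamma_a^+$.
\end{enumerate}
\end{lemma}

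\begin{proof}
For (i), let $I=\{v\in T:\gamma_v\geq0\}$ and let $m'$ agree with $m^\ell$ on the pairs $uv\subseteq T$ with $\xi_{uv}>0$ and vanish elsewhere. The integrand $f$ of $\tau(m',I)$ depends only on $x_T$. By~\eqref{eq:types}, $\EE\log f=\sum_{uv\subseteq T}m^\ell_{uv}\xi_{uv}+\Delta\sum_{v\in T}\gamma_v^+$. Now apply~\eqref{eq:gibbs} and Lemma~\ref{lem:sym}. Monotonicity follows from $C(T\cup\{v\})\geq C(T)+C(\{v\})$ for $v\notin T$.

For (ii), take $x_T$ together with $j$ copies of $x_S$ which are conditionally independent given $x_T$. This new family has cost $C(T)+j(C(S\cup T)-C(T))$. By hypothesis, it can be indexed by a subset of $V$ so that every pair between $T$ and a copy of $S$ has weight $k$ in $m^\ell$. Applying (i) to it gives $jP(S\mid T)\leq C(T)$. The last claim is the case $j=|S|=|T|=1$.

For (iii), deleting from $T$ any $v$ with $\xi_{av}=0$ does not decrease the left side, by supermodularity, and does not increase the right side. We may therefore assume that $\xi_{av}>0$ for all $v\in T$. Apply~\eqref{eq:gibbs} to the law of $x_a$ given $x_T$, with $f$ the integrand in~\eqref{eq:phi}, and average over $x_T$. This gives
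\[k\sum_{v\in T}\big(\EE\log\rho(x_a,x_v)+\gamma_a\big)-D(T\cup\{a\})+D(T)\leq\EE\log\phi_T.\]
Since $-\gamma_a^-\leq\gamma_a$, it follows that
\[P(\{a\}\mid T)\leq\EE\log\phi_T-k\sum_{v\in T}\gamma_v^-+\Delta\gamma_a^+.\]
Next apply~\eqref{eq:gibbs} to the integrand in~\eqref{eq:phibound}, taking $j=2n$, $\delta_v=\Delta$ if $\gamma_v\geq0$ and $\delta_v=k$ otherwise. We obtain $2n\,\EE\log\phi_T\leq C(T)+k\sum_{v\in T}\gamma_v^-$. The last two inequalities imply (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$, $m'$ and $\delta$ be as in Lemma~\ref{lem:classes} and suppose that $t_F(W)>1$. Then $F\neq H$. Every nonempty class has at least $\ell$ vertices, so $\delta_a\leq\Delta-\ell$ for some $a\in V$. Let $(x_v)_{v\in V}$ have density proportional to the integrand of $\tau(m',\delta)$. By the equality case of~\eqref{eq:gibbs},
\begin{align*}
0<\log\tau(m',\delta)&\leq\sum_{uv}m'_{uv}\xi_{uv}+\sum_v\big(m'(v)\gamma_v^-+\delta_v\gamma_v\big)-D(V)\\
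&\leq\sum_{uv}m_{uv}\xi_{uv}+\sum_v\delta_v\gamma_v^+-D(V)\leq\sum_{uv}m_{uv}\xi_{uv}-C(V)-\ell\gamma_a^+,
\end{align*}
where we used that $m'(v)\leq\delta_v\leq\Delta$. Put
\[\Xi=\sum_{uv\subseteq U}\xi_{uv}\qquad\text{and}\qquad Q=P(U\mid Z)-C(Z)=P(Z\mid U)-C(U).\]
The inequality above gives $Q+(1+\varepsilon)\ell\,\Xi>\ell\gamma_a^+$, while Lemma~\ref{lem:entropy}(i) gives $Q+\ell\,\Xi\leq0$. Hence,
\[0\leq\gamma_a^+<\varepsilon\,\Xi\qquad\text{and}\qquad Q>-2\ell\,\Xi.\]
In particular, $\Xi>0$ and $\eta:=(2\ell+\varepsilon\Delta)\Xi$ satisfies $\Delta\gamma_a^+-Q\leq\eta$. We claim that
\begin{equation}\label{eq:claim}
C(S)\leq2(2n+1)\eta\qquad\text{for every pair }S\subseteq U.
\end{equation}

Suppose first that $a\in Z$, say $a=z'$. Apply Lemma~\ref{lem:entropy}(ii) to $z$ with $j=2$ and Lemma~\ref{lem:entropy}(iii) to $z'$. By subadditivity,
\[Q+C(U)=P(Z\mid U)\leq\Big(\frac12+\frac1{2n}\Big)C(U)+\Delta\gamma_a^+.\]
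Thus, $C(S)\leq C(U)\leq4\eta$, which proves~\eqref{eq:claim} in this case.

Suppose instead that $a\in U$. By Lemma~\ref{lem:entropy}(ii), $P(\{u\}\mid Z)\leq C(Z)/n$ for every $u\in U$. Using this for $u\neq a$ and Lemma~\ref{lem:entropy}(iii) for $a$, we have
\[Q+C(Z)=P(U\mid Z)\leq\Big(1-\frac1{2n}\Big)C(Z)+\Delta\gamma_a^+,\]
so $C(Z)\leq2n\eta$. For any pair $S\subseteq U$, subadditivity also gives
\[P(S\mid Z)\geq P(U\mid Z)-\frac{n-2}{n}\,C(Z)\geq Q\geq-\eta.\]
We now exchange the roles of $S$ and $Z$. Since $n\geq4$, the graph $K_{4,2}$ embeds in $K_{2,n}$, so Lemma~\ref{lem:entropy}(ii) and~\eqref{eq:swap} yield
\[\tfrac12C(S)\geq P(Z\mid S)=P(S\mid Z)-C(Z)+C(S)\geq C(S)-(2n+1)\eta.\]
This completes the proof of~\eqref{eq:claim}.

Finally, summing $k\xi_{uv}\leq C(\{u,v\})$ over all pairs in $U$ gives
\[k\,\Xi\leq n(n-1)(2n+1)\eta\leq2n^3(2\ell+\varepsilon\Delta)\Xi=\Big(\frac12+\frac{24}{50}\Big)k\,\Xi,\]
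which contradicts $\Xi>0$.
\end{proof}

\section{Further constructions of dominating graphs}\label{sec:constr}

We begin with $K_{2,t}$-replacements. The point is that, for a regular graph, the two types of vertex in~\eqref{eq:types} can be absorbed into a single kernel.

\begin{proof}[Proof of Theorem~\ref{thm:constr}(i)]
Let $G$ be a regular dominating graph on $V$. For a spanning subgraph $G'$, let $m_{G'}$ give weight $t$ to its edges and $0$ to all other pairs. The $K_{2,t}$-replacement of $G$ is $H=H_{1,\Delta}(m_G)$, where $\Delta=m_G(v)$ for every $v$. Assume that $W$ is bounded away from zero and $t_H(W)=1$. Then $\tau(m_G,I)=1$ for every $I\subseteq V$. Let $\sigma=\int d^\Delta$ and let $\nu$ have density $d^\Delta/\sigma$. Since $G$ dominates $K_2$, we have $1\geq\sigma^{|V|}(\iint\rho^t\,d\nu\,d\nu)^{e(G)}\geq\sigma^{|V|}$, so $\sigma\leq1$.

Take two disjoint copies of $[0,1]$, with measures $dx/(1+\sigma)$ and $d(x)^\Delta dx/(1+\sigma)$. Put $g=d$ on the first copy and $g=1$ on the second and let $L(x,x')=(\rho(x,x')g(x)g(x'))^t$. By~\eqref{eq:types},
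\[\sum_{I\subseteq V}\tau(m_{G'},I)=(1+\sigma)^{|V|}\,t_{G'}(L).\]
Taking $G'=G$ shows that $t_G(L)=(2/(1+\sigma))^{|V|}\geq1$. As $G$ is dominating, $t_{G'}(L)\leq t_G(L)$, so $\tau(m_{G'},I)\leq2^{|V|}$ for all $G'$ and $I$. By Lemma~\ref{lem:classes} and convexity in $\delta$, every subgraph $F$ of $H$ satisfies $t_F(W)\leq2^{|V|}$. The same bound applies to each tensor power of $W$, so $t_F(W)^j\leq2^{|V|}$ for all $j$ and $t_F(W)\leq1$.
\end{proof}

For the other two parts, we use the following combination of Theorems~3.5 and~3.7 of~\cite{CL24}. Let $\W_0,\dots,\W_p$ be subgroups of a finite reflection group $\W$, each generated by a subset of a fixed set of simple reflections. Their \emph{coset graph} has the disjoint union of the $p+1$ coset spaces as its vertex set. Its edge set is the union of $p$ \emph{layers}, where the $i$-th layer joins $w\W_0$ to $w\W_i$ for each $w\in\W$. The edge from $\W_0$ to $\W_i$ is the $i$-th \emph{seed}.

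\begin{theorem}[Conlon--Lee]\label{thm:CL}
Let $H$ be a connected coset graph and let $H_I$ be the union of the layers indexed by $I$. Suppose that, for each nonempty $I\subsetneq[p]$, some subgraph of $H$ dominates $H_I$ and contains more than $|I|$ seeds. Then $H$ is dominating.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:constr}(ii)]
Let $G$ be the Cartesian product of the cycles on $\mathbb{Z}_{2n_1},\dots,\mathbb{Z}_{2n_p}$, where $n_i\geq2$, and let $H$ be its $1$-subdivision. Let $\W$ be the product of the dihedral groups of these cycles, with simple reflections $x_i\mapsto-x_i$ and $x_i\mapsto1-x_i$. Then $H$ is the coset graph in which $\W_0$ is the stabiliser of the origin and $\W_i$ is the stabiliser of the midpoint of the edge from the origin to the $i$-th unit vector.

Ignoring isolated vertices, $H_I$ is a disjoint union of copies of the $1$-subdivision of the product of the cycles indexed by $I$, so it is dominated by one such copy. Choose $i\in I$ and $j\notin I$ and embed the $i$-th cycle as the boundary of the rectangle $\{0,\dots,n_i-1\}\times\{0,1\}$ in coordinates $i$ and $j$. Keeping the other cycles indexed by $I$ in place and setting the remaining coordinates to zero, we obtain a copy containing the seeds indexed by $I\cup\{j\}$. By Theorem~\ref{thm:CL}, $H$ is dominating.

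The graph $H$ is bi-regular. Suppose that $p\geq2$ and that the $n_i$ are distinct and at least $3$. An edge of $G$ in direction $i$ lies on a unique cycle in which no two consecutive edges belong to a common $4$-cycle, and this cycle has length $2n_i$. Every automorphism of $H$ comes from one of $G$, so $H$ has at least $p$ edge orbits.
\end{proof}

Each layer in the mechanism of~\cite{CL24} lies within a single edge orbit, so these graphs need at least $p$ layers. Our last construction shows that the relocation hypothesis in Theorem~\ref{thm:CL} can always be met by enlarging the graph.

\begin{proposition}\label{prop:pad}
Let $G$ be any connected coset graph, let $A$ be the set of cosets of $\W_0$ and let $B$ be the set of remaining vertices. Suppose that $N\geq|B|$ and $M>N|A|$. Replace each vertex of $A$ by $N$ twins and give these twins $M$ new common neighbours. Then the resulting graph $H$ is dominating.
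\end{proposition}

\begin{proof}
The graph $H$ is a coset graph for $\W\times S_N\times S_M$, with subgroups $\W_0\times S_{N-1}\times S_M$, then $\W_i\times S_N\times S_M$ for $i\in[p]$ and, lastly, $\W_0\times S_N\times S_{M-1}$. Layer $p+1$ consists of the edges at the new vertices. Let $A_0$ be the set of $N$ twins replacing the vertex $\W_0$.

If $p+1\notin I$, then $H_I$, without its isolated vertices, embeds in $K_{|B|,N|A|}$ and hence in $K_{N,M}$. It is therefore dominated by the complete bipartite graph between $A_0$ and its neighbourhood, which contains every seed. If $p+1\in I$, choose $j\notin I$. The vertex $\W_j$ is isolated in $H_I$, but is joined to all of $A_0$ in $H$. Use it in place of a new neighbour of $A_0$ that does not lie on a seed. This gives a copy of $H_I$ with one more seed, so Theorem~\ref{thm:CL} applies.
\end{proof}

To obtain Theorem~\ref{thm:constr}(iii), take $\W=S_n$, $\W_0=S_1\times S_{n-1}$ and $\W_i=S_i\times S_{n-i}$ for $i\in[n]$. Then $G$ is the incidence graph between $[n]$ and its nonempty subsets and the degrees on the larger side of $H$ are $N,2N,\dots,nN$.

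\section{Applications of perturbation}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), apply Theorem~\ref{thm:main} with $U=V(R)$ and $\ell=50n^5$, giving weight $\ell+1$ to the edges of $R$ and $\ell$ to its non-edges. The resulting graph $H_R$ has at most $(n+2)(N+\Delta)=O(n^{11})$ vertices. Its twin classes are its nonempty classes, and the $A_v$ are those whose vertices have degree $\Delta$. Therefore, $H_R$ determines the weighting up to isomorphism and the group induced on the twin classes is the automorphism group of the weighting. Since $k>\ell+1$ and $n>2$, this weighting determines $R$ and has automorphism group $\mathrm{Aut}(R)\times\mathbb{Z}_2$.

For (ii), take $\ell=50n^7$ and give the pairs in $U$ distinct weights in $[\ell,\ell+n^2]$. Let $uv$ be the lightest of these pairs and form $F$ from $H=H_{N,\Delta}(m)$ by deleting the edges between $B_{uv}$ and $A_v$. Then $F$ is connected and spanning. Let $\psi$ be an embedding of $F$ into $H$. Any two vertices in the same $A_w$ have at least $\Delta-2\ell>2N$ common neighbours in $F$. In $H$, only pairs of this kind have more than $2N$ common neighbours. Hence, $\psi(A_w)=A_{\pi(w)}$ for some permutation $\pi$ of $V$, and $m_{\pi(e)}\geq m_e$ for every pair $e\neq uv$.

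It follows that $\pi$ permutes the pairs of weight $k$ and so preserves $U$. Considering the pairs in $U$ in decreasing order of weight, we see that $\pi$ fixes each of them and so fixes $U$ pointwise. The vertices of $A_u$ have full degree in $F$, so every vertex of $B_{uv}$ is the image of a neighbour of $A_u$. No such neighbour is adjacent to $A_v$ in $F$. Thus, $\psi(F)$ has no edges between $B_{uv}$ and $A_v$, which means that $\psi(F)=F$.
\end{proof}

Conlon and Lee suspected that dominating graphs admit no clean characterisation. The following gives some support to this view.

\begin{corollary}
There are $2^{\Omega(v^{2/11})}$ pairwise non-isomorphic connected dominating graphs with at most $v$ vertices. Moreover, graph isomorphism reduces in polynomial time to deciding whether a graph is dominating.
\end{corollary}

\begin{proof}
The first claim holds because there are at least $2^{\binom n2}/n!$ non-isomorphic choices for $R$. By~\cite[Lemma~2.4]{CL24}, a graph without isolated vertices is dominating exactly when its components are copies of a single dominating graph. The disjoint union of $H_R$ and $H_{R'}$ is therefore dominating if and only if $R$ and $R'$ are isomorphic.
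\end{proof}

\section{Concluding remarks}

{\bf Must a dominating graph have a symmetry?} The graphs $H_R$ retain two kinds of automorphism for every $R$: permutations of twins and the exchange of $z$ and $z'$. The natural final form of our result would be a dominating graph with no nontrivial automorphism. We have not been able to construct one or to rule one out. Our proof relies on twins, both to average the weights and to ensure that a missing edge costs a whole class. It uses $z$ and $z'$ to provide the copy of $K_{4,2}$ in the proof of~\eqref{eq:claim}.

\vspace{3mm}
\noindent
{\bf Regular dominating graphs.} The graphs in Theorem~\ref{thm:main} are not bi-regular and we do not know whether a similar result holds for bi-regular graphs. For regular graphs, we know of no dominating graph that is not a reflection graph. Any such graph would give further examples through Theorem~\ref{thm:constr}(i).

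\begin{thebibliography}{99}

\bibitem{BCNS}
N. Behague, G. Crudele, J. A. Noel and L. M. Simbaqueba, Sidorenko-type inequalities for pairs of trees, arXiv:2305.16542.

\bibitem{BRRW}
G. Blekherman, A. Raymond, A. Razborov and F. Wei, On domination exponents for pairs of graphs, arXiv:2506.12151.

\bibitem{C26}
S. Chen, Cyclic sources of strong domination in graph norms, arXiv:2608.02526.

\bibitem{CL17}
D. Conlon and J. Lee, Finite reflection groups and graph norms, {\it Adv. Math.} {\bf 315} (2017), 130--165.

\bibitem{CL21}
D. Conlon and J. Lee, Sidorenko's conjecture for blow-ups, {\it Discrete Anal.} 2021, Paper No. 2, 13 pp.

\bibitem{CL24}
D. Conlon and J. Lee, Domination inequalities and dominating graphs, arXiv:2303.01997.

\bibitem{ES82}
P. Erd\H{o}s and M. Simonovits, Compactness results in extremal graph theory, {\it Combinatorica} {\bf 2} (1982), 275--288.

\bibitem{F92}
H. Finner, A generalization of H\"older's inequality and some probability inequalities, {\it Ann. Probab.} {\bf 20} (1992), 1893--1901.

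\bibitem{H10}
H. Hatami, Graph norms and Sidorenko's conjecture, {\it Israel J. Math.} {\bf 175} (2010), 125--150.

\bibitem{KR11}
S. Kopparty and B. Rossman, The homomorphism domination exponent, {\it European J. Combin.} {\bf 32} (2011), 1097--1114.

\bibitem{OAI}
OpenAI, A counterexample to Sidorenko's conjecture, preprint available at \url{github.com/openai/math}, 2026.

\bibitem{S93}
A. Sidorenko, A correlation inequality for bipartite graphs, {\it Graphs Combin.} {\bf 9} (1993), 201--204.

\bibitem{Sz14}
B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.

\end{thebibliography}
\end{document}
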